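\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon
\newcommand\mf\mathfrak
\newcommand\bb\mathbb
\newcommand\s{^{\mathrm s}}
\newcommand\n{^{\mathrm n}}
\newcommand\ev{_{\mathrm{ev}}}
\newcommand{\git}{/\!\!/}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator\ad{ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Normal forms in periodically graded Lie algebras]{Normal forms of nilpotent elements in periodically graded semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jibladze and Kac showed that a nilpotent element of a semisimple Lie algebra has, up to conjugacy, a unique minimal reducing subalgebra and a unique normal form. We extend both theorems to arbitrary $\bb Z/N\bb Z$-gradings. The main step is that, for any theta group and any $\mf{sl}_2$-triple in its Lie algebra, the centralizer of the triple acts on the top weight space as a polar linear group. The proofs use no case-by-case verification, which is new already for $N=1$.
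\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mf g=\bigoplus_{i\in\bb Z/N\bb Z}\mf g^i$ be a periodically graded semisimple Lie algebra, let $\theta$ be the automorphism defining the grading, and let $G^0$ be the connected subgroup of the adjoint group with Lie algebra $\mf g^0$. We allow $N=1$, in which case $\mf g^0=\mf g^1=\mf g$. A nilpotent element $f\in\mf g^0$ belongs to an $\mf{sl}_2$-triple $\mf s=\{e,h,f\}\subset\mf g^0$ (zero if $f=0$), and two such triples are conjugate by the centralizer of $f$ in $G^0$. Write $\mf g^i_j$ for the $j$-eigenspace of $\ad h$ in $\mf g^i$, and $Z=Z(\mf s)$ for the centralizer of $\mf s$ in $G^0$, with Lie algebra $\mf z$.

The \emph{depth} of $f$ is the largest $d$ with $\mf g^1_d\ne0$. Put
\[
V=\mf g^1_d,\qquad \ell=\dim V\git Z.
\]
We call $\ell$ the \emph{rank} of $f$, and the elements $f+E$, $E\in V$, the \emph{cyclic elements} associated to $f$. If $\mf s$ commutes with $\mf g^1$, we set $d=\ell=0$ and $V=0$ instead.

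A graded semisimple subalgebra $\mf q$ normalized by $\mf s$ will be called \emph{reducing} for $f$ if the map $\mf q\cap V\to V\git Z$ is dominant. Since the normalizer of $\mf q$ is the direct sum of $\mf q$ and its centralizer, we can write
\begin{equation}\label{eq:decomp}
f=f\s+f\n,\qquad f\s\in\mf q,\quad[f\n,\mf q]=0.
\end{equation}
We say that $f$ is \emph{irreducible} if $\ell>0$ and no proper subalgebra is reducing.

We also need the polar linear groups of Dadok and Kac \cite{DK}. For $E\in V$ with closed $Z$-orbit, the space
\[
C_E=\{E'\in V\mid[\mf z,E']\subseteq[\mf z,E]\}
\]
has dimension at most $\ell$. If equality holds for some such $E$, the linear group $Z|V$ is called \emph{polar} and $C_E$ is called a \emph{Cartan subspace}. A Cartan subspace meets every closed orbit, and any two Cartan subspaces are conjugate \cite[Theorems 2.3, 2.8]{DK}.

For $N=1$, cyclic elements go back to Kostant \cite{Ko} and Springer \cite{S}. Their general theory, including reducing subalgebras, is due to Elashvili, Kac and Vinberg \cite{EKV}, who asked whether a minimal reducing subalgebra is unique up to conjugacy. The following is known.

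\begin{Theorem}\label{thm:known}
Let $N=1$ and $f\ne0$.
\begin{itemize}
\item[(a)] \cite{EJK,DSJKV} The linear groups $Z|\mf g_d$ and $Z|\mf g_{d-1}$ are polar.
\item[(b)] \cite{DSJKV} For $E\in\mf g_d$, the nilpotent part of $f+E$ lies in $\mf g_{-2}$ if and only if the orbit $ZE$ is closed.
\item[(c)] \cite{JK} Replace $\mf g$ by the derived algebra of $\mf g\ev=\bigoplus_j\mf g_{2j}$. Then the minimal reducing subalgebras for $f$ are $Z$-conjugate. Consequently $f$ has a normal form, unique up to conjugacy, which expresses it as a sum of irreducible nilpotent elements of commuting subalgebras.
\end{itemize}
\end{Theorem}

The proofs of all three parts rest on the classification of nilpotent orbits and on tables obtained partly by computer. Uniform proofs of (a) were asked for in \cite{EJK} and \cite{DSJKV}. Our main result is that these statements hold for every periodic grading.

\begin{Theorem}\label{thm:main}
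Let $N\ge1$ be arbitrary and let $f\in\mf g^0$ be nilpotent.
\begin{itemize}
\item[(a)] The linear group $Z|V$ is polar.
\item[(b)] For $E\in V$, the nilpotent part of $f+E$ lies in $\mf g^0_{-2}$ if and only if the orbit $ZE$ is closed.
\item[(c)] For a Cartan subspace $C\subseteq V$, let $\mf q(C)$ be the subalgebra generated by the spaces $(\ad f)^kC$, $k\ge0$. The minimal reducing subalgebras for $f$ are exactly the $\mf q(C)$, and they are all $Z$-conjugate.
\item[(d)] There is a normal form $f=f[1]+\dots+f[s]+f(s)$, where the $f[k]$ are irreducible nilpotent elements of strictly decreasing depths in commuting graded subalgebras, and $f(s)$ has rank $0$ in the derived algebra of their common centralizer. It is unique up to conjugacy by the centralizer of $f$ in $G^0$.
\end{itemize}
\end{Theorem}

The four parts are proved in Theorems \ref{thm:polar}, \ref{thm:jordan}, \ref{thm:minred} and \ref{thm:normal} respectively; the last of these contains the precise definition of a normal form. For $N=1$ we recover the theorems of Jibladze and Kac, now without tables. For $N=2$ we get a normal form relative to any symmetric pair. The pair $(\mf g,\mf g\ev)$ gives new information even about an ungraded algebra: the top odd component of a Dynkin grading is always polar, and the implication left open in \cite{DSJKV} for quasi-cyclic elements of even depth holds (Corollary \ref{cor:odd}). For $N>1$ the term $f(s)$ cannot be omitted (Section \ref{sec:sl}), and we do not classify the irreducible elements.

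The proof in \cite{JK} uses the fact, read off from tables, that a minimal reducing subalgebra meets $V$ in a Cartan subspace. This is false in the graded case (Example \ref{ex:sl3}). We use instead the theta group on $\mf g^0_{-2}\oplus V$, introduced for $N=1$ in \cite{EKV}. De Sole, Jibladze, Kac and Valeri suggested in \cite[\S2.2]{DSJKV} that a Cartan subspace of this theta group should project onto one for $Z|V$, and stated that they could not prove it. We prove it by attaching a number to each root hyperplane and estimating the sum of these numbers in two opposite directions, once by the Cauchy--Schwarz inequality and once by counting the poles of a resultant.

We work over $\bb C$. By the Lefschetz principle the results hold over any algebraically closed field of characteristic $0$.

\section{The Jordan decomposition of a cyclic element}\label{sec:jordan}

Theorem \ref{thm:main} is trivial for $d=0$, so let $d>0$. Put
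\[
t=\tfrac12h,\qquad n=\tfrac12d,\qquad A=\mf g^0_{-2},\qquad A^\vee=\mf g^0_2,\qquad V^\vee=\mf g^{-1}_{-d}.
\]
The Killing form $\varkappa$ pairs $A$ with $A^\vee$ and $V$ with $V^\vee$, and $[A^\vee,V]=[A,V^\vee]=0$. Let $\pi:A\oplus V\to V$ and $\pi^\vee:A^\vee\oplus V^\vee\to V^\vee$ be the projections. Then
\begin{equation}\label{eq:adt}
\ad t=(n+1)\pi-1\quad\text{on }A\oplus V.
\end{equation}
For $b\in\mf g$ and $\eps>0$ we write $\eps^b=\exp(\log\eps\cdot\ad b)$.

Let $B$ be the centralizer of $h$ in $G^0$. It is connected, and $Z$ is the stabilizer of $f$ in $B$. By $\mf{sl}_2$-theory the orbit $\cO=Bf$ is open in $A$, and
\begin{equation}\label{eq:open}
\cO=\{a\in A\mid h\in[A^\vee,a]\}=\{a\in A\mid\Delta(a)\ne0\},
\end{equation}
where $\Delta(a)$ is the determinant of $(\ad a)^2:A^\vee\to A$ in some fixed bases. Indeed, both conditions hold on $\cO$, and each of them implies $[\mf g^0_0,a]=A$. As $\cO\times V\cong B\times^ZV$, the map $ZE\mapsto B(f+E)$ is a bijection from the $Z$-orbits in $V$ to the $B$-orbits in $\cO\times V$, and it respects closures.

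We call a subspace $\mf c\subseteq A\oplus V$ \emph{toral} if it is commutative and consists of semisimple elements. An element of $\mf c$ is \emph{regular} in $\mf c$ if it has the same centralizer as $\mf c$.

\begin{Theorem}\label{thm:jordan}
\begin{itemize}
\item[(a)] The nilpotent part of $f+E$ lies in $A$ if and only if $ZE$ is closed.
\item[(b)] Every maximal toral subspace has dimension $\ell$. Its generic element is $B$-conjugate to the semisimple part of some $f+E$ with $ZE$ closed.
\item[(c)] The characteristic polynomial of $\ad(f+E)$ defines a map on $V\git Z$ with finite fibers.
\end{itemize}
\end{Theorem}

\subsection{The theta group attached to $f$}\label{sec:theta}

Every minimal graded ideal $\mf a$ of $\mf g$ is of one of the following two kinds:
\begin{itemize}
\item[(I)] $\mf a^{i+1}=[\mf a^1,\mf a^i]$ for all integers $i\ge1$;
\item[(II)] some central element $z$ of $\mf a^0$ acts on $\mf a^1$ as the identity.
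\end{itemize}
To see this we may assume $\mf a^1\ne0$. Projection to a simple factor identifies the $\bb Z$-graded algebra $\bigoplus_{i\in\bb Z}\mf a^i$ with a twisted loop algebra of that factor. By \cite[Theorems 8.5, 8.6]{Ka} it has Chevalley generators $e_k,f_k$ of affine type, of degrees $\pm s_k$ with $s_k\ge0$. If all $s_k\le1$, its positive part is generated in degree $1$, which is (I). Otherwise the roots of degrees $0$ and $1$ involve only the simple roots with $s_k\le1$. These form a subdiagram of finite type, on which the grading is inner, and this gives (II).

In an ideal of kind (II), the element $z$ lies in $\mf z$, and $(n+1)z-t$ acts as the identity on $\mf a\cap(A\oplus V)$, so this space consists of nilpotent elements. Hence closed $Z$-orbits, the spaces $C_E$, and toral subspaces all have zero projection to $\mf a$. Such ideals can therefore be discarded in the proofs of Theorems \ref{thm:jordan} and \ref{thm:polar} (which are trivial if $V$ lies in their sum). \emph{In the rest of this section and in Section \ref{sec:polar} we assume that all minimal graded ideals are of kind} (I). Then $\mf g^i_j=0$ whenever $i$ is a non-zero integer and $|j|>|i|d$.

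Let $\omega$ be a primitive root of unity of order $N(d+2)$, and let $\sigma$ be the automorphism acting on $\mf g^i_j$ by $\omega^{i(d+2)-j}$. Let $\mf b_k$ be its $\omega^{2k}$-eigenspace. Thus $\mf b_k$ is the sum of the spaces $\mf g^i_{i(d+2)-2k}$, $i\in\bb Z$, and the above bound gives
\[
\mf b_0=\mf g^0_0,\qquad\mf b_1=A\oplus V,\qquad\mf b_{-1}=A^\vee\oplus V^\vee.
\]
The sum $\mf b$ of the $\mf b_k$ is a periodically graded reductive Lie algebra, so $B|\mf b_1$ is a theta group. Subscripts on subalgebras of $\mf b$ will refer to this grading. Note that $t$ is central in $\mf b_0$.

We use the following properties of theta groups \cite{V}. The space $\mf b_1$ contains the semisimple and nilpotent parts of its elements. An orbit is closed exactly when it consists of semisimple elements, and has $0$ in its closure exactly when it consists of nilpotent ones. Two elements have the same image in $\mf b_1\git B$ if and only if their semisimple parts are conjugate. Maximal toral subspaces are conjugate, and each maps finitely onto $\mf b_1\git B$. Finally, a nilpotent element of $\mf b_1$ lies in an $\mf{sl}_2$-triple whose neutral element is in $\mf b_0$.

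\subsection{Proof of Theorem \ref{thm:jordan}}

Let $f+E=v+\nu$ be the Jordan decomposition, with $v$ semisimple, and let $\mf l$ be the centralizer of $v$ in $\mf b$. Write $t=t'+t''$ according to the decomposition $\mf b=\mf l\oplus[v,\mf b]$ of $\mf l$-modules. If $x\in\mf l$ is an eigenvector of $\ad t$, then $t'$ acts on it with the same eigenvalue and $[t'',x]=0$. In particular $t'$ is central in $\mf l_0$. Choose the neutral element $h_\nu\in\mf l_0$ of a triple in $\mf l$ with $[h_\nu,\nu]=-2\nu$, taking $h_\nu=0$ if $\nu=0$.

Decompose $e=\sum_ie_{(i)}$, where $e_{(i)}\in A^\vee$ has $h_\nu$-weight $i$. From $[e,f+E]=h$ we get
\[
[e_{(i)},v]+[e_{(i+2)},\nu]=\delta_{i,0}\,h.
\]
By descending induction $e_{(i)}\in\mf l$ for $i>0$. Putting $e'=e_{(2)}$, the equation for $i=0$ splits into
\[
[e',\nu]=2t',\qquad[e_{(0)},v]=2t''.
\]
Also $[t',e']=e'$. By Morozov's lemma there is an $\mf{sl}_2$-triple $\mf s'=\{e',2t',\nu_0\}$ in $\mf l$ (zero if $e'=0$). Since $\nu-\nu_0$ commutes with $e'$, its $t'$-weights are non-negative. So $\nu_0$ is the component of $\nu$ of $t'$-weight $-1$; it lies in $\mf l_1$, and
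\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\eps^{t'-h_\nu/2}(v+\nu)=v+\nu_0.
\end{equation}

The element $t''$ commutes with $e'$ and $t'$, hence with $\nu_0$. Therefore $[t,\nu_0]=-\nu_0$, that is, $\nu_0\in A$. The triple $\mf s'$ commutes with $v$ and with $[t'',v]=[t,v]$, hence with $a=(1-\pi)v$. It lies in $\mf g^0$ and its span is normalized by $h$, so the projection $e''$ of $e_{(0)}$ to the $\mf s'$-invariants lies in $A^\vee$. Projecting the equality $[e_{(0)},a]=[e_{(0)},v]=2t''$ gives $[e'',a]=2t''$. Thus $[e'+e'',a+\nu_0]=h$, and by \eqref{eq:open}
\begin{equation}\label{eq:inU}
v+\nu_0\in\cO\times V.
\end{equation}
Moreover $[\mf l_0,\nu_0]$ is the whole $(-1)$-eigenspace of $t'$ in $\mf l_1$, so $\nu_0$ lies in the open orbit of the connected centralizer of $v$ in $B$ on this space. Since $t'$ depends only on $v$, \emph{the orbit $B(v+\nu_0)$ depends only on $Bv$}.

If $ZE$ is closed, then $f+E\in B(v+\nu_0)$ by \eqref{eq:limit} and \eqref{eq:inU}, whence $\nu\in A$. This also shows that the closed orbit $ZE$ is determined by $Bv$. Conversely, if $\nu\in A$, then $[t',\nu]=-\nu$, so $\nu=\nu_0$. Let $ZE'$ be the closed orbit in $\overline{ZE}$. The semisimple part of $f+E'$ is conjugate to $v$, so $f+E'\in B(v+\nu_0)=B(f+E)$ and $ZE=ZE'$. This proves (a).

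We have shown that the map $V\git Z\to\mf b_1\git B$ induced by $E\mapsto f+E$ is injective. It is dominant because $\cO\times V$ is open in $\mf b_1$. This gives (b). It also gives (c), since a toral subspace has only finitely many elements with prescribed eigenvalues on $\mf g$.\qed

\subsection{Conormal vectors}

For $y=y'+\eta$ with $y'\in A^\vee$, $\eta\in V^\vee$, we have $[f+E,y]=[f,y']+[E,\eta]$. Since $[f,A^\vee]$ is the orthogonal complement of $\mf z$ in $\mf b_0$, the annihilator of $[\mf z,E]$ in $V^\vee$ is
\begin{equation}\label{eq:conormal}
[\mf z,E]^\perp=\pi^\vee\{y\in\mf b_{-1}\mid[f+E,y]=0\}.
\end{equation}
A vector of a $Z$-module is called \emph{null} if its orbit has $0$ in its closure.

\begin{Lemma}\label{lem:null}
Let $E\in V$ and $\eta\in[\mf z,E]^\perp$, and suppose that $\eta$ is null.
\begin{itemize}
\item[(a)] If $E$ is null, then the pair $(E,\eta)$ is null in $V\oplus V^\vee$.
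\item[(b)] If $ZE$ is closed and $\eta$ commutes with the centralizer of $E$ in $\mf z$, then $\eta=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $P$ be a $Z$-invariant polynomial on $V\oplus V^\vee$ of bidegree $(i,j)$ with $P(E,\eta)\ne0$. Since $E$ is null, $f+E$ is nilpotent. Let $h'\in\mf b_0$ be the neutral element of a triple with $[h',f+E]=-2(f+E)$. Then $z=h'-h$ is a semisimple element of $\mf z$ with integer eigenvalues, and $[z,E]=-(d+2)E$. The $h'$-weights on the centralizer of $f+E$ are non-positive. By \eqref{eq:conormal} so are the $h'$-weights of $\eta$, and hence its $z$-weights are at most $d$. Invariance of $P$ now forces $(d+2)i\le dj$. Exchanging the roles of $(f,V)$ and $(e,V^\vee)$ gives $(d+2)j\le di$. Adding these, we get $i=j=0$.

(b) Let $X$ be the closed cone of all pairs $(E_1,\eta_1)$ with $\eta_1\in[\mf z,E_1]^\perp$. By (a), the graded morphism $X\git Z\to V\git Z\times V^\vee\git Z$ has only one point over the origin, so it is finite. The line $\{(E,c\eta)\mid c\in\bb C\}$ goes to one point of the target, hence to one point of $X\git Z$. Therefore the closed orbit of $(E,0)$ lies in the closure of the orbit of $(E,\eta)$. Since $ZE\times V^\vee\cong Z\times^{Z_E}V^\vee$, where $Z_E$ is the stabilizer of $E$, we obtain $0\in\overline{Z_E\eta}$. But $Z_E\eta$ is finite.
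\end{proof}

\section{Polarity of the linear group $Z(\mf s)|\mf g^1_d$}\label{sec:polar}

\begin{Theorem}\label{thm:polar}
Suppose that $ZE$ is closed and that the semisimple part $v$ of $f+E$ is regular in a maximal toral subspace $\mf c$. Then $C_E=\pi(\mf c)$, and this is a Cartan subspace. In particular $Z|V$ is polar.
\end{Theorem}

\begin{proof}
Such $E$ exist by Theorem \ref{thm:jordan}(b), and $f+E=v+\nu$ with $\nu\in A$ by Theorem \ref{thm:jordan}(a). Since $A$ consists of nilpotent elements, $\pi(\mf c)$ has dimension $\ell$. It remains to prove that
\begin{equation}\label{eq:goal}
[\mf z,\pi(\mf c)]\subseteq[\mf z,E].
\end{equation}
We may assume $\ell>0$.

\smallskip
\emph{Step 1. Root hyperplanes.}
Choose a $\theta$-stable compact real form of $\mf g$ containing $\sqrt{-1}\,h$, and let $x^*$ be minus the conjugate of $x$ with respect to it. Then $(x,y)=\varkappa(x,y^*)$ is a positive definite Hermitian form, $\ad x^*$ is adjoint to $\ad x$, $t^*=t$, and $(\mf g^i_j)^*=\mf g^{-i}_{-j}$. In particular $\pi$ is an orthogonal projection. The closed orbit $Bv$ has a vector of minimal length. After conjugating the compact form by $B$ we may assume that this vector is $v$, and then $[v,v^*]=0$ (cf.\ \cite{KN}). So the centralizer $\mf m$ of $v$ in $\mf b$ is $*$-stable, and its center contains $\mf c$ and $\mf c^*$.

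Let $H$ run over the hyperplanes of $\mf c$ which are kernels of non-zero weights of $\mf c$ on $\mf b$, and let $\mf b(H)$ be the sum of the weight spaces with kernel $H$. Then
\[
\mf b=\mf m\oplus\bigoplus_H\mf b(H),\qquad t=t_0+\sum_Ht_H,
\]
where the summands of $\mf b$ are orthogonal, graded, $*$-stable $\mf m$-modules, and the components $t_0,t_H\in\mf b_0$ of $t$ are fixed by $*$. Let $v_H\in\mf c$ be a unit vector orthogonal to $H$, and put $\alpha_H(x)=(x,v_H)$. On $\mf b(H)$ the operator $\ad v_H$ is invertible, $\ad x=\alpha_H(x)\ad v_H$ for $x\in\mf c$, and $H^*$ acts by zero. Since $\nu\in\mf m$ and $[t,\nu]=-\nu$, we have
\begin{equation}\label{eq:nu}
[t_0,\nu]=-\nu,\qquad[t_H,\nu]=0.
\end{equation}

For $x\in\mf c$ the terms of $[t,x]=\sum_H\alpha_H(x)[t_H,v_H]$ are orthogonal to each other and to $x$. By \eqref{eq:adt}, the equality $([t,x],x)=0$ reads $(n+1)|\pi x|^2=|x|^2$, and then $|[t,x]|^2=n|x|^2$. Summing over an orthonormal basis of $\mf c$, we get
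\begin{equation}\label{eq:trace}
\sum_H|[t_H,v_H]|^2=n\ell.
\end{equation}

\smallskip
\emph{Step 2. The upper bound.}
Fix $H$ and put $\mf l=\mf m\oplus\mf b(H)$, the centralizer of $H$ in $\mf b$. Let $T=t_0+t_H$. For $x\in\mf l$, $[T,x]$ is the orthogonal projection of $[t,x]$ to $\mf l$. Hence $T$ is central in $\mf l_0$, and
\[
(x+[T,x],x)=(n+1)|\pi x|^2\qquad(x\in\mf l_1).
\]
So the eigenvalues $\lambda$ of the self-adjoint operator $1+\ad T$ on $\mf l_1$ are non-negative, and its kernel is $\mf l\cap A$. Let $v_H=\sum_{\lambda\ge0}\xi_\lambda$ be the decomposition into eigenvectors. As $t_0$ commutes with $T$ and $v_H$, it commutes with each $\xi_\lambda$. Therefore $[t_H,\xi_\lambda]=(\lambda-1)\xi_\lambda$, and
\[
\sum_\lambda|\xi_\lambda|^2=\sum_\lambda\lambda|\xi_\lambda|^2=1,\qquad
|[t_H,v_H]|^2=\sum_\lambda\lambda^2|\xi_\lambda|^2-1.
\]
Define
\[
\lambda_H=\Bigl(\sum_{\lambda>0}|\xi_\lambda|^2\Bigr)^{-1}.
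\]
By the Cauchy--Schwarz inequality $\sum\lambda^2|\xi_\lambda|^2\ge\lambda_H$, with equality only if a single positive $\lambda$ occurs, which is then $\lambda_H$. So \eqref{eq:trace} gives
\begin{equation}\label{eq:upper}
\sum_H(\lambda_H-1)\le n\ell,\quad\text{with equality only if $v_H=\xi_0+\xi_{\lambda_H}$ for every $H$.}
\end{equation}

\smallskip
\emph{Step 3. Degeneration towards a hyperplane.}
For $x\in\mf c$ put $a(x)=(1-\pi)x+\nu\in A$, so that $a(v)=f$. For $x,x'\in\mf c$ with $x$ outside all the hyperplanes, put
\[
u(x,x')=\sum_H\frac{\alpha_H(x')}{\alpha_H(x)}\,t_H\in\mf b_0.
\]
By \eqref{eq:nu} and \eqref{eq:adt},
\begin{equation}\label{eq:u}
[u(x,x'),x+\nu]=[t,x']=(n+1)\pi x'-x',\qquad[u(x,x'),a(x)]=-(1-\pi)x'.
\end{equation}
The polynomial $\Delta$ is a semi-invariant of $B$; let $\chi$ be the differential of its character. By \eqref{eq:u}, the derivative of $\Delta(a(x))$ in the direction $x'$ is $-\chi(u(x,x'))\Delta(a(x))$. Since $\Delta(a(v))\ne0$, it follows that
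\begin{equation}\label{eq:Delta}
\Delta(a(x))=c\prod_H\alpha_H(x)^{-\chi(t_H)},\qquad c\ne0.
\end{equation}
In particular $a(x)\in\cO$ outside the hyperplanes.

Return to a fixed $H$, and let $w\in H$ lie on no other hyperplane. As $\eps\to0$, the element
\[
\eps^{t_H}a(w+\eps v_H)=a(w)+(1-\pi)\sum_\lambda\eps^\lambda\xi_\lambda
\]
tends to $a(w)+\xi_0$, while by \eqref{eq:Delta} the value of $\Delta$ on it has a non-zero limit. Hence
\begin{equation}\label{eq:limO}
a(w)+\xi_0\in\cO.
\end{equation}

We now replace $t_H$ by an element which has the same eigenvalue on all $\xi_\lambda$ with $\lambda>0$. Each $\xi_\lambda$ commutes with $\mf m_0$, since $T$ and $v_H$ do. Its projection to $\mf m$ is then a fixed vector of the theta group of $\mf m$, so it is semisimple, and it lies in $\mf c$ by maximality of $\mf c$. Each $\xi_\lambda$ is also orthogonal to $H$, because $v_H$ is and $H$ lies in the eigenspace $\lambda=1$. So this projection equals $|\xi_\lambda|^2v_H$. Put $c_0=-1$ and $c_\lambda=\lambda_H-1$ for $\lambda>0$. Then $\sum c_\lambda|\xi_\lambda|^2=0$, so $\sum c_\lambda\xi_\lambda\in\mf b(H)$, and there is a unique $\tau\in\mf b(H)\cap\mf b_0$ with $[\tau,v_H]=\sum c_\lambda\xi_\lambda$. We claim that
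\begin{equation}\label{eq:tau}
[\tau,\xi_\lambda]=c_\lambda\xi_\lambda,\qquad[\tau,\nu]=0,\qquad\tau^*=\tau.
\end{equation}
The first equality holds because $\tau$ commutes with $T$. For the second, $\nu$ commutes with $t_H$ and $v_H$, hence with every $\xi_\lambda$; so $[\tau,\nu]\in\mf b(H)$ commutes with $v_H$ and must vanish. For the third, note that $[\xi_\lambda^*,\xi_\mu]=0$ for $\lambda\ne\mu$, as $T$ is central in $\mf l_0$. Hence $[v_H^*,[v_H,\tau]]=-\sum c_\lambda[\xi_\lambda^*,\xi_\lambda]$ is fixed by $*$. The operator $\ad v_H^*\ad v_H$ commutes with $*$ and is invertible on $\mf b(H)$, so $\tau^*=\tau$.

By \eqref{eq:tau} and \eqref{eq:limO},
\begin{equation}\label{eq:taulim}
\eps^\tau a(w+\eps v_H)=a(w)+\xi_0+\eps^{\lambda_H}(1-\pi)(v_H-\xi_0)\longrightarrow a(w)+\xi_0\in\cO.
\end{equation}
Put $C^\vee=\pi^\vee(\mf c^*)=\pi(\mf c)^*$. The element $\tau$ kills $\pi^\vee(H^*)$. Since $\xi_0^*\in A^\vee$, it multiplies $\pi^\vee v_H^*=\sum_{\lambda>0}\pi^\vee\xi_\lambda^*$ by $1-\lambda_H$. Therefore
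\begin{equation}\label{eq:det}
\eps^\tau C^\vee=C^\vee,\qquad\det(\eps^\tau|C^\vee)=\eps^{1-\lambda_H}.
\end{equation}

\smallskip
\emph{Step 4. The lower bound.}
The space $\mf c^*$ is central in $\mf m$, which contains $f+E$ and the centralizer of $E$ in $\mf z$. By \eqref{eq:conormal} and Lemma \ref{lem:null}(b), $C^\vee$ has no non-zero null vector. Since $\dim C^\vee=\ell$, we can choose $Z$-invariant forms $Q_1,\dots,Q_\ell$ on $V^\vee$, of a common degree $D>0$, with no common zero in $C^\vee\setminus\{0\}$.

For $a=gf\in\cO$, where $g\in B$, let $R(a)$ be the resultant of the $\ell$ forms $\eta\mapsto Q_i(g^{-1}\eta)$ on $C^\vee$, in a fixed basis. These forms depend only on $a$, so $R$ is a regular function on $\cO$, and $R(f)\ne0$. By the transformation rule for resultants,
\begin{equation}\label{eq:res}
R(a)=\det(g|C^\vee)^{M}R(ga)\quad\text{if $g\in B$ and $gC^\vee=C^\vee$},\qquad M=D^\ell.
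\end{equation}
Thus $F(x)=R(a(x))$ is a non-zero rational function on $\mf c$, regular outside the hyperplanes.

The element $\eps^{t-t_0}$ takes $a(\eps x)$ to $a(x)$, by \eqref{eq:nu}, and acts on $C^\vee$ by $\eps^{-n}$. By \eqref{eq:res}, $F$ is homogeneous of degree $-n\ell M$. On the other hand, \eqref{eq:res} with $g=\eps^\tau$, together with \eqref{eq:taulim} and \eqref{eq:det}, shows that
\[
F(w+\eps v_H)=O\bigl(\eps^{-(\lambda_H-1)M}\bigr).
\]
So the order $k_H$ of the pole of $F$ along $H$ is at most $(\lambda_H-1)M$. The non-zero polynomial $F\prod_H\alpha_H^{k_H}$ has non-negative degree, whence $\sum_H(\lambda_H-1)\ge n\ell$. Comparing with \eqref{eq:upper}, we conclude that
\begin{equation}\label{eq:two}
v_H=\xi_0+\xi_{\lambda_H}\quad\text{for every }H.
\end{equation}

\smallskip
\emph{Step 5. Conclusion.}
We first show that every $t_H$ preserves $[\mf z,E]$. Let $K$ be the centralizer of $f+E$ in $\mf b_{-1}$. It is the centralizer of $\nu$ in $\mf m_{-1}$, and so also the centralizer of $v_H+\nu$ in $\mf l_{-1}$. Decompose $y\in K$ as $\sum y_\lambda$ with $[T,y_\lambda]=(1-\lambda)y_\lambda$. Applying $*$ to Step 2, we see that $y_0\in A^\vee$. Since $T$ is central in $\mf l_0$, the vector $y_\lambda$ commutes with $\xi_0+\nu$ if $\lambda\ne0$, and with $\xi_{\lambda_H}$ if $\lambda\ne\lambda_H$. By \eqref{eq:two}, $y_\lambda\in K$ for $\lambda\ne0,\lambda_H$, and therefore $y_0+y_{\lambda_H}\in K$ too. Thus $\pi^\vee y_\lambda\in\pi^\vee K$ for all $\lambda$, so $T$ preserves $\pi^\vee K$. So does $t_0$, by \eqref{eq:nu}. By \eqref{eq:conormal}, $t_H=T-t_0$ preserves $[\mf z,E]$.

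Now let $z\in\mf z$, $x\in\mf c$ and $u=u(v,x)$. The Jacobi identity and \eqref{eq:u} give
\[
(n+1)[z,\pi x]=[[z,u],f+E]+[z,x]+[u,[z,E]].
\]
The last term lies in $[\mf z,E]$, as just shown. The middle term lies in $\bigoplus_H\mf b(H)$, on which $\ad(f+E)$ is invertible. So all three terms lie in $[\mf b_0,f+E]$, and
\[
[z,\pi x]\in V\cap[\mf b_0,f+E]=[\mf z,E].
\]
This is \eqref{eq:goal}.
\end{proof}

\section{Minimal reducing subalgebras and the normal form in the graded case}

In this section the grading of $\mf g$ is again arbitrary. For $N=1$ the equivalence of (i) and (ii) below is \cite[Theorem 3.3]{EKV}.

\begin{Lemma}\label{lem:red}
Let $\ell>0$, let $\mf q$ be a graded semisimple subalgebra normalized by $\mf s$, and write $f=f\s+f\n$ as in \eqref{eq:decomp}. The following are equivalent:
\begin{itemize}
\item[(i)] $\mf q$ is reducing for $f$;
\item[(ii)] $f\s$ has depth $d$ and rank $\ell$ in $\mf q$;
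\item[(iii)] $\mf q$ contains a Cartan subspace of $Z|V$.
\end{itemize}
\end{Lemma}

\begin{proof}
The projection of $\mf s$ to $\mf q$ is a triple for $f\s$ which acts on $\mf q$ as $\mf s$ does. Its centralizer in the connected subgroup with Lie algebra $\mf q^0$ lies in $Z$. So (i) implies that $f\s$ has depth $d$ and rank at least $\ell$. A toral subspace for $f\s$ in $\mf q$ is then toral for $f$ in $\mf g$, so the rank is at most $\ell$ by Theorem \ref{thm:jordan}(b). This gives (ii).

Assume (ii). Then a maximal toral subspace $\mf c$ for $\mf q$ is also maximal for $\mf g$. By Theorem \ref{thm:jordan} applied to $\mf q$, after conjugating $\mf c$ we have a Jordan decomposition
\begin{equation}\label{eq:inq}
f\s+E=v+\nu,\qquad E\in\mf q\cap V,\quad\nu\in\mf q\cap A,
\end{equation}
where $v\in\mf c$ has the same centralizer in $\mf g$ as $\mf c$. The nilpotent part of $f+E$ is $\nu+f\n\in A$, so $ZE$ is closed. By Theorem \ref{thm:polar}, $\pi(\mf c)\subseteq\mf q$ is a Cartan subspace of $Z|V$, which gives (iii).

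Finally, (iii) implies (i) because a Cartan subspace meets all closed orbits.
\end{proof}

\begin{Theorem}\label{thm:minred}
Let $C$ be a Cartan subspace of $Z|V$, and let $\mf q(C)$ be the subalgebra generated by the spaces $(\ad f)^kC$, $k\ge0$.
\begin{itemize}
\item[(a)] $\mf q(C)$ is a minimal reducing subalgebra for $f$.
\item[(b)] Every reducing subalgebra contains a $Z$-conjugate of $\mf q(C)$. In particular all minimal reducing subalgebras are $Z$-conjugate.
\item[(c)] Let $f=f\s+f\n$ be the decomposition \eqref{eq:decomp} for $\mf q(C)$. The subalgebra generated by $f$ and $C$ is $\mf q(C)\oplus\bb Cf\n$.
\item[(d)] If $\ell>0$, then $f\s$ is irreducible in $\mf q(C)$. For generic $E\in C$ the element $f\s+E$ is regular semisimple in $\mf q(C)$, so that $f\n$ is the nilpotent part of $f+E$.
\end{itemize}
\end{Theorem}

\begin{proof}
If $\ell=0$, then $\mf q(C)=0$ and there is nothing to prove. Let $\ell>0$. Part (b) follows from (a), Lemma \ref{lem:red} and the conjugacy of Cartan subspaces; its first assertion does not need (a).

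(a) We use an invariant Levi decomposition, as in \cite[Section 3]{EKV}. The algebra $\mf q(C)$ is graded and $\mf s$-stable. A completely reducible group of automorphisms preserves some Levi subalgebra \cite{M}. So $\mf q(C)=\mf q'\oplus\mf r$, where $\mf r$ is the radical and $\mf q'$ is semisimple, graded and $\mf s$-stable. Since $d>0$, the algebra spanned by $\mf s$ and $\mf q(C)$ is perfect. Its radical, which contains $\mf r$, therefore acts by zero on the composition factors of its representation on $\mf g$. Hence for $E\in C$, with projection $E'\in\mf q'\cap V$, the operators $\ad(f+E)$ and $\ad(f+E')$ have the same characteristic polynomial. By Theorem \ref{thm:jordan}(c) these polynomials form a set of dimension $\ell$. So the image of $\mf q'\cap V$ in $V\git Z$ has dimension $\ell$, and $\mf q'$ is reducing. Then $\mf q'$ contains a conjugate of $\mf q(C)$, and $\mf q'=\mf q(C)$ by dimension. The same comparison of dimensions shows that $\mf q(C)$ is minimal.

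(c) As $f$ normalizes $\mf q(C)$, the subalgebra in question is $\mf q(C)+\bb Cf=\mf q(C)\oplus\bb Cf\n$.

(d) Put $\mf q=\mf q(C)$. By criterion (ii) of Lemma \ref{lem:red}, a subalgebra of $\mf q$ is reducing for $f\s$ in $\mf q$ exactly when it is reducing for $f$ in $\mf g$. So $f\s$ is irreducible.

Take $\mf c$, $E$, $v$, $\nu$ as in \eqref{eq:inq}. By minimality $\mf q=\mf q(\pi(\mf c))$, and by conjugacy we may assume $C=\pi(\mf c)$. An eigenvector of $\ad h$ which commutes with $\mf c$ also commutes with $C$ and with $(1-\pi)v$. Applying this to $\nu$, we see that $\nu$ commutes with $C$ and with $f\s=(1-\pi)v+\nu$. These generate $\mf q$, so $\nu=0$. In the same way, the centralizer of $v$ in $\mf q^0_0$ is zero.

The algebra $\mf q$ has no ideals of kind (II), since $C$ projects to zero in them. So the automorphism $\sigma$ of $\mf q$ from Section \ref{sec:theta} has fixed subalgebra $\mf q^0_0$, and thus has no non-zero fixed vector in the centralizer of $v$ in $\mf q$. This centralizer is reductive, and a finite order automorphism of a non-zero semisimple Lie algebra always has non-zero fixed vectors. So the centralizer is abelian, and $f\s+E=v$ is regular semisimple in $\mf q$. This is an open condition on $E\in C$.
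\end{proof}

The normal form now follows by the induction of \cite[Theorem 2.2]{JK}. Given commuting graded semisimple subalgebras $\mf g[1],\dots,\mf g[s]$ and elements $f[k]\in\mf g[k]^0$, let $\mf g(k)$ be the derived algebra of the centralizer of $\mf g[1]+\dots+\mf g[k]$, and put $f(k)=f-f[1]-\dots-f[k]$. In particular $\mf g(0)=\mf g$ and $f(0)=f$.

\begin{Theorem}\label{thm:normal}
For every nilpotent $f\in\mf g^0$ there are $s\ge0$, commuting graded semisimple subalgebras $\mf g[1],\dots,\mf g[s]$, and irreducible nilpotent elements $f[k]$ of depth $d_k$ in $\mf g[k]$, such that
\begin{itemize}
\item[(i)] $f=f[1]+\dots+f[s]+f(s)$, where $f(s)$ is a nilpotent element of rank $0$ in $\mf g(s)$;
\item[(ii)] $d_1>d_2>\dots>d_s$;
\item[(iii)] for each $k$, the element $f[k]$ has the same depth and rank in $\mf g[k]$ as $f(k-1)$ has in $\mf g(k-1)$.
\end{itemize}
These data are unique up to conjugacy by the centralizer of $f$ in $G^0$.
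\end{Theorem}

\begin{proof}
We use induction on $\dim\mf g$. If $\ell=0$, then $s=0$ is the only possibility. Otherwise take $\mf g[1]=\mf q(C)$ and $f[1]=f\s$, and apply the induction hypothesis to $f(1)=f\n$ in $\mf g(1)$. This gives (i) and (iii). The depth of $f\n$ in $\mf g(1)$ is at most $d$. If it were $d$ and the rank were positive, maximal toral subspaces for $\mf g[1]$ and $\mf g(1)$ would span a toral subspace of dimension greater than $\ell$, contrary to Theorem \ref{thm:jordan}(b). This gives (ii).

Now take two sets of such data. In each, the sum of triples for the $f[k]$ in $\mf g[k]^0$ and for $f(s)$ in $\mf g(s)^0$ is a triple for $f$. After conjugation we may assume that both sums equal $\mf s$. In both cases $\mf g[1]$ is reducing, by (iii) and Lemma \ref{lem:red}, and it is minimal because $f[1]$ is irreducible. By Theorem \ref{thm:minred}(b) we may assume that the two subalgebras $\mf g[1]$ coincide; then so do the two elements $f[1]$. By induction the remaining data are conjugate by an element which fixes $f(1)$ and belongs to the connected subgroup with Lie algebra $\mf g(1)^0$. This element fixes $\mf g[1]$ pointwise, hence it fixes $f$.
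\end{proof}

\begin{Definition}
The decomposition in Theorem \ref{thm:normal}(i) is the \emph{normal form} of $f$ in the graded Lie algebra $\mf g$.
\end{Definition}

By Theorem \ref{thm:jordan}(b), the condition on $f(s)$ means that all cyclic elements associated to it in $\mf g(s)$ are nilpotent.

\section{Normal forms for gradings of order one and two}

If $N\le2$ and $d>0$ is even, then $\varkappa((\ad f)^dE,E)$ is a non-degenerate $Z$-invariant quadratic form on $V$, so $\ell>0$. Hence, if $N\le2$ and all eigenvalues of $\ad h$ on $\mf g^1$ are even, the term $f(s)$ commutes with $\mf g(s)^1$.

\subsection{The ungraded case}
Let $N=1$ and replace $\mf g$ by the derived algebra of $\mf g\ev$. Our depth is then the reduced depth of \cite{JK}. Generic orbits of an orthogonal representation are closed \cite{L}, so $\mf q$ is reducing exactly when $Z(\mf q\cap V)$ is dense in $V$, which is the definition used in \cite{EKV} and \cite{JK}. By the preceding remark $f(s)=0$. So Theorems \ref{thm:minred} and \ref{thm:normal} specialize to Theorems 2.1 and 2.2 of \cite{JK}.

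\subsection{The odd part of a Dynkin grading}
Given a triple $\mf s$ in an ungraded algebra $\mf g$, take $N=2$, $\mf g^0=\mf g\ev$ and $\mf g^1=\bigoplus_j\mf g_{2j+1}$. Theorems \ref{thm:jordan}, \ref{thm:polar} and \ref{thm:minred} give the following.

\begin{Corollary}\label{cor:odd}
Let $f$ be a nilpotent element of a semisimple Lie algebra $\mf g$ which is not even, and let $j$ be the largest odd integer with $\mf g_j\ne0$.
\begin{itemize}
\item[(a)] The linear group $Z(\mf s)|\mf g_j$ is polar.
\item[(b)] For $E\in\mf g_j$, the nilpotent part of $f+E$ lies in $\mf g_{-2}$ if and only if $Z(\mf s)E$ is closed.
\item[(c)] The subalgebra generated by $f$ and a Cartan subspace $C\subseteq\mf g_j$ is the direct sum of a semisimple ideal and $\bb Cf\n$, where $f\n$ is the nilpotent part of $f+E$ for generic $E\in C$.
\end{itemize}
\end{Corollary}

Suppose that the ungraded depth of $f$ is $j+1$. Then (a) was checked case by case in \cite{DSJKV}, and (c) was stated without proof in \cite[Remark 2.1]{JK}. For the quasi-cyclic elements $f+E$ studied in \cite{DSJKV}, that paper proves the ``only if'' part of (b) and leaves the converse open. The corollary also covers the cases where $j$ is smaller, for instance the partition $(7,2)$ in $\mf{sl}_9$, for which $j=7$ and the depth is $12$.

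\subsection{$\mf g=\mf{sl}(U\oplus U')$, $N=2$}\label{sec:sl}
Let $\mf g^1=\operatorname{Hom}(U,U')\oplus\operatorname{Hom}(U',U)$, and let $f$ have Jordan blocks of sizes $p_1\ge p_2\ge\cdots$ on $U$ and $q_1\ge q_2\ge\cdots$ on $U'$. Then $d=p_1+q_1-2$; assume that $d>0$. If $p_1$ occurs $r$ times and $q_1$ occurs $r'$ times, then $Z$ acts on $V$ as $\mathrm{GL}_r\times\mathrm{GL}_{r'}$ acts on pairs consisting of an $r\times r'$ matrix and an $r'\times r$ matrix. So $\ell=\min(r,r')$. A Cartan subspace is spanned by $E_1,\dots,E_\ell$, where $E_k$ sends the last vector of the $k$-th Jordan chain in $U$ to the first vector of the $k$-th chain in $U'$, and vice versa.

For $k\le\ell$, the operator $f+\sum_ic_iE_i$ has characteristic polynomial $x^{p_1+q_1}-c_k^2$ on the $k$-th pair of chains, and it equals $f$ on the other chains. By Theorem \ref{thm:minred}(d), $f[1]$ is the sum of the first $\ell$ pairs of blocks, and $\mf g(1)$ is the special linear algebra of the span of the remaining chains. Repeating this, we find that the normal form joins $p_k$ with $q_k$ for every $k$ and collects equal pairs $(p_k,q_k)\ne(1,1)$ into one summand. The blocks left without a partner make up $f(s)$.

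\begin{Example}\label{ex:sl3}
Take the single pair $(p_1,q_1)=(2,1)$ in $\mf{sl}_3$. Then $d=\ell=1$, and a generic cyclic element has characteristic polynomial $x^3-c$ with $c\ne0$. It lies in no proper semisimple subalgebra, since all elements of such a subalgebra are singular matrices. So $f$ is irreducible, although $\dim V=2>\ell$ and the group $Z|V$ is infinite. For $N=1$ this never happens \cite[Table 1]{EJK}.
\end{Example}

\end{document}
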